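\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\ml}{\mathfrak{m}}
\newcommand{\dl}{\mathfrak{d}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\uV}{\underline{V}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
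\DeclareMathOperator{\Coder}{Coder}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Rational and integral models for automorphisms of bundles]{Rational and integral models for all automorphisms of a fiber bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a dg Lie algebra model, equivariant for an arithmetic group, for the classifying space of all self-equivalences of a bundle over a simply connected finite complex. The only assumption on the structure group is the necessary one, that such a model exist when the base is a point. For Lie groups with finitely many components, and for fibrations with simply connected finite fiber, we show that in each range of degrees the model extends to the integers on a congruence cover. This yields a decomposition of the integral cohomology.
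\end{abstract}

\maketitle

\section{Introduction}
Let $p\colon E\to X$ be a bundle with structure group $G$ whose base is a simply connected finite CW-complex. Let $\aut(p)$ be the topological monoid of pairs $(f,\varphi)$, where $f$ is any homotopy self-equivalence of $X$ and $\varphi\colon E\to E$ is a bundle map over $f$. We allow $G$ to be a group-like monoid, so that fibrations with fiber $F$ are included as the case $G=\aut(F)$. For nilpotent $BG$, Berglund \cite{B} found a dg Lie algebra model for $B\aut_\circ(p)$, where $\aut_\circ(p)$ is the submonoid on which $f$ is homotopic to the identity. Our aims are to model $B\aut(p)$ itself, to dispense with the nilpotence of $BG$, and to pass from $\QQ$ to $\ZZ$.

Since $B\aut(p)$ need not be nilpotent, we use the kind of model introduced by Berglund and Zeman \cite{BZ}. Let $R$ be a reductive group over $\QQ$, possibly disconnected, acting algebraically on a connected pro-nilpotent dg Lie algebra $\gl$ with homology of finite type (see \S\ref{sec:real}). We call $(R,\gl)$, together with a map $Y\to|\gl|_{hR(\QQ)}$, an \emph{arithmetic model} for the connected space $Y$ if
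\begin{enumerate}
\item[(i)] the image $\Gamma$ of $\pi_1(Y)\to R(\QQ)$ is an arithmetic subgroup, and
\item[(ii)] for the resulting $\Gamma$-covering $Y_u\to Y$, each map $\pi_k(Y_u)\to\pi_k|\gl|$ has finite kernel and its image is a lattice.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that $BG$ has an arithmetic model $(R_G,\Pi)$, and let $L$ be the minimal Quillen model of $X$. Let $S\subseteq \Aut L\times R_G$ be the algebraic stabilizer of the class in $[X,|\Pi|]$ given by a lift of the classifying map of $p$. Choose a Levi decomposition $S=U\rtimes R$ and put $\ul=\Lie U$.

Then this class is represented by an $R$-invariant twisting function $\tau\colon\QC L\to\Pi$, and for every such $\tau$ the space $B\aut(p)$ has the arithmetic model $(R,\gl)$, where
\begin{equation}\label{eq:g}
\gl=\Big(\Hom^\tau(\QC L,\Pi)\rtimes_{\tau_*}\big(\ul\oplus(\Der L\ltimes_{\ad}sL)_{\geq1}\big)\Big)\langle0\rangle.
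\end{equation}
\end{theorem}

The notation follows \cite{B} and is explained in \S\ref{sec:tsdp}. The hypothesis on $G$ cannot be weakened, because $B\aut(p)=BG$ when $X$ is a point. It holds in the following two cases (see \S\ref{sec:groups}):
\begin{enumerate}
\item[(a)] $BG$ has a finite cover that is nilpotent of finite type, for instance if $G$ is a Lie group with finitely many components;
\item[(b)] $G=\aut(F)$ for a simply connected finite CW-complex $F$.
\end{enumerate}

\begin{corollary}\label{cor:coh}
In the situation of Theorem \ref{thm:main}, there is an isomorphism of graded algebras
$H^*(B\aut(p);\QQ)\cong H^*\big(\Gamma;H^*_{CE}(\gl)\big)$.
\end{corollary}

In cases (a) and (b) we prove that, in each range of degrees, the model is the generic fiber of an integral model for a congruence cover of $Y=B\aut(p)$, up to a factor $B\Phi$ with $\Phi$ finite (Theorem \ref{thm:model}). To state the consequences, fix an embedding $R\subseteq GL_r$ and let $\Gamma(N)\subseteq R(\QQ)$ be the principal congruence subgroup of level $N$. For $\Delta\subseteq\Gamma$, write $Y_\Delta$ for the covering $Y_u/\Delta$ of $Y$.

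\begin{theorem}\label{thm:integral}
In cases \textup{(a)} and \textup{(b)}, for every $n$ there is an $N$ such that $\Gamma(N)\subseteq\Gamma$ and the following hold.
\begin{enumerate}
\item The truncated cochain complex $t^{\leq n}C^*(Y_u;\ZZ)$ is isomorphic to its cohomology in the derived category of $\Gamma(N)$-modules. In particular, for all subgroups $\Delta\subseteq\Gamma(N)$ and all $k\leq n$,
$$H^k(Y_\Delta;\ZZ)\cong\bigoplus_{i+j=k}H^i\big(\Delta;H^j(Y_u;\ZZ)\big).$$
\item The fibration $Y_u\to Y_{\Gamma(N)}\to B\Gamma(N)$ has a section.
\end{enumerate}
\end{theorem}

No primes are inverted here. In \S\ref{sec:examples} we show that $N$ cannot be chosen independently of $n$, and that Theorem \ref{thm:integral} fails if $BG$ is only assumed to have an arithmetic model.

\begin{remark}
The theorem of \cite{B} is recovered from Theorem \ref{thm:main} by passing to a covering, see Remark \ref{rem:recover}. For trivial $G$, Theorem \ref{thm:main} and Corollary \ref{cor:coh} are due to Berglund and Zeman \cite{BZ}. From them we take the use of a Levi subgroup, an idea that goes back to Sullivan \cite[p.~314]{Sullivan}. The closest earlier result for bundles is that of Berglund and Stoll \cite{BS}. They treat self-equivalences relative to a non-empty simply connected subcomplex, for connected $G$ with $H^*(BG;\QQ)$ free. They expect a model in the absolute case, and suggest that freeness could be weakened to coformality of $BG$. Theorem \ref{thm:main} settles the absolute case, with no need for coformality. We do not consider relative self-equivalences here. The models in these papers are all rational; to our knowledge, Theorem \ref{thm:integral}(1) is new even for $B\aut(X)$.
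\end{remark}

\section{Moduli spaces of bundles}\label{sec:moduli}
As in \cite[\S2]{B}, a bundle may be any fibration with fibers in a category to which May's classification theorem \cite{May} applies. Throughout, $Z=BG$, the map $\nu\colon X\to Z$ classifies $p$, and $Y=B\aut(p)$. By \cite[Theorem 2.3]{B},
\begin{equation}\label{eq:moduli}
Y\simeq\big(\map(X,Z)_{h\aut(X)}\big)_\nu,
\end{equation}
where the last subscript selects a component. Thus $Y$ classifies \emph{families}: fibrations $T\to B$ with fiber $X$, together with a map $T\to Z$ that is equivalent to $\nu$ on each fiber. If $Z=Z'_{h\Delta}$ for a discrete group $\Delta$, then $\map(X,Z)\simeq\map(X,Z')_{h\Delta}$ because $X$ is simply connected. Hence
\begin{equation}\label{eq:cover}
Y\simeq\big(\map(X,Z')_{h(\aut(X)\times\Delta)}\big)_{\nu'}
\end{equation}
for a lift $\nu'$ of $\nu$. In case (b), a family is the same thing as a tower $T'\to T\to B$ whose fibers are equivalent to the arrow $E\to X$.

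Let $P_k$ be the $k$th Postnikov section. In case (a), let $Y^{(k)}$ be the space \eqref{eq:moduli} for $P_k\nu\colon P_kX\to P_kZ$. In case (b), let it be the classifying space of the self-equivalences of the arrow $P_kE\to P_kX$. Applying $P_k$ fiberwise defines a map $Y\to Y^{(k)}$.

\begin{lemma}\label{lem:postnikov}
The connectivity of $Y\to Y^{(k)}$ tends to infinity with $k$. The same holds with the rationalizations of $X$ and $E$ in place of $X$ and $E$.
\end{lemma}

\begin{proof}
In case (a), $\Omega Y$ is a union of components of the homotopy fiber of $\map(X,X)\to\map(X,Z)$. In case (b), it is a union of components of the homotopy pullback of $\map(E,E)\to\map(E,X)\leftarrow\map(X,X)$, and $E$ is homotopy finite. For a finite complex $K$, the connectivity of $\map(K,K')\to\map(K,P_kK')\simeq\map(P_kK,P_kK')$ tends to infinity. The second claim follows since $K$ and $K_\QQ$ have the same spaces of maps into rational targets.
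\end{proof}

\section{Rational models}
We first find the invariant twisting function. We then identify the rational version of \eqref{eq:cover} by computing the stabilizer of a transitive gauge action, and finally compare it with $Y$.

We use the following facts about linear algebraic groups over $\QQ$ without further comment. Every extension of a reductive group by a unipotent group $V$ splits, and any two splittings are conjugate under $V(\QQ)$ \cite{Mostow}. A surjection with unipotent kernel is surjective on rational points. Arithmeticity is preserved by intersection with algebraic subgroups and by surjective homomorphisms \cite{Borel}. See \cite[\S2.2]{BZ} for a summary.

\subsection{Geometric realization}\label{sec:real}
A dg Lie algebra $\ml$ is \emph{pro-nilpotent} if it is given as the limit of a tower of surjections of finite-dimensional nilpotent dg Lie algebras $\ml^{(r)}$, with $\ml^{(0)}=0$. Tensor products with $\ml$ are completed, and an action on $\ml$ is \emph{algebraic} if it comes from algebraic actions on the tower. We write $\ml\langle n\rangle$ for the sum of the $n$-cycles and the elements of degree greater than $n$, and call $\ml$ \emph{connected} if $\ml=\ml\langle0\rangle$. A connected dg Lie algebra of finite type whose degree zero part acts nilpotently in each degree is pro-nilpotent, through the quotients $\ml/\ml\langle r\rangle$.

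Let $\Omega_\bullet$ be the simplicial algebra of polynomial forms. Put
$$\MC_\bullet(\ml)=\MC(\ml\otimes\Omega_\bullet),\quad \GG_\bullet(\ml)=\exp(\ml\otimes\Omega_\bullet)_0,\quad \exp_\bullet(\ml)=\exp Z_0(\ml\otimes\Omega_\bullet),$$
and let $|\ml|$ be the realization of $\MC_\bullet(\ml)$. Note that $\exp_\bullet(\ml)=\exp_\bullet(\ml\langle0\rangle)$. For a Maurer--Cartan element $\tau$, let $\ml^\tau$ be $\ml$ with the differential $d+[\tau,-]$. The gauge action of $\GG_\bullet(\ml)$ on $\MC_\bullet(\ml)$ is
\begin{equation}\label{eq:gauge}
e^x\cdot\omega=\omega-\frac{e^{\ad x}-1}{\ad x}\big(dx+[\omega,x]\big).
\end{equation}
The next lemma is standard, cf.~\cite{Hinich}.

\begin{lemma}\label{lem:gauge}
The simplicial group $\GG_\bullet(\ml)$ is contractible. It acts transitively on the component $\MC_\bullet(\ml)_\tau$ in each simplicial degree, and the stabilizer of $\tau$ is $\exp_\bullet(\ml^\tau)$.
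\end{lemma}

\begin{proof}
As a simplicial set, $\GG_\bullet(\ml)$ is a product of copies of the contractible simplicial vector spaces $\Omega^i_\bullet$. Refine the tower so that the kernel $\mathfrak z$ of each $\ml^{(r+1)}\to\ml^{(r)}$ is central. Let $\omega$ be a $q$-simplex with a vertex $\omega_0$, and let $J\subset\Omega_q$ be the acyclic ideal given by that vertex. If $\omega=\omega_0$ at stage $r$, then at stage $r+1$ the difference is a cycle in $\mathfrak z\otimes J$. It is therefore a boundary, and a gauge transformation from $\mathfrak z\otimes J$ removes it. In the limit, $\omega$ is gauge equivalent to $\omega_0$. So the orbit of $\tau$ is a union of components, and it is connected because the group is. The stabilizer is read off from \eqref{eq:gauge}, since $(e^{\ad x}-1)/\ad x$ is invertible.
\end{proof}

Let $\gl$ be connected and pro-nilpotent, with homology of finite type. The lemma gives $\MC_\bullet(\gl)=\GG_\bullet(\gl)/\exp_\bullet(\gl)$. If $R$ acts on $\gl$, it follows that
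\begin{equation}\label{eq:deloop}
|\gl|_{hR(\QQ)}\simeq B\big(\exp_\bullet(\gl)\rtimes R(\QQ)\big).
\end{equation}
The space $|\gl|$ is nilpotent, with $\pi_1=\exp H_0(\gl)$ and $\pi_{k+1}=H_k(\gl)$ for $k\geq1$ \cite{B15}. The Chevalley--Eilenberg cochains $C^*(\gl)=\colim C^*(\gl^{(r)})$ form a Sullivan algebra with realization $|\gl|$ and with minimal model of finite type. Hence the natural map from $C^*(\gl)$ to the polynomial forms on $\MC_\bullet(\gl)$ is a quasi-isomorphism \cite{BG}. We write $H^*_{CE}(\gl)$ for its cohomology.

\subsection{Rationalization}
A \emph{lattice} in a unipotent group is a finitely generated Zariski dense subgroup of its rational points, or equivalently an arithmetic subgroup. Let $W_\QQ$ be a connected nilpotent rational space of finite $\QQ$-type. We call a map $W\to W_\QQ$ from a connected space a \emph{lattice map} if, on each homotopy group, it has finite kernel and its image is a lattice.

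Any two lattices are commensurable, and lattices pass to algebraic subgroups, quotients and extensions. The long exact sequence therefore shows the following. Given a map from a fibration of connected spaces to a fibration of spaces like $W_\QQ$, if it is a lattice map on fibers and bases, then it is one on total spaces.

\begin{lemma}\label{lem:lattice}
Let $W\to W_\QQ$ be a lattice map.
\begin{enumerate}
\item Each $P_kW$ has a finite regular cover $V$ that is nilpotent of finite type, and $V\to P_kW_\QQ$ is a rationalization. The map $W\to W_\QQ$ is a rational homology equivalence.
\item The map $[X,W]\to[X,W_\QQ]$ is finite-to-one, and $\map(X,W)\to\map(X,W_\QQ)$ is a lattice map on each component.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is as in \cite[\S2.1]{BZ}. The homotopy groups of $W$ are finitely generated, $\pi_1(W)$ is virtually nilpotent, and it acts nilpotently on $\pi_j(W)\otimes\QQ$. Choose a nilpotent normal subgroup of finite index that acts trivially on the torsion of $\pi_j(W)$ for $2\leq j\leq k$. This gives $V$. In rational homology, $V\to P_kW$ is onto and $V\to P_kW_\QQ$ is bijective, so $P_kW\to P_kW_\QQ$ is bijective.

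(2) As $X$ is finite we may replace $W$ by $P_kW$, and as $X$ is simply connected we may then replace it by $V$. Rationalization commutes with taking components of $\map(X,-)$ \cite[Theorem II.3.11]{HMR}, and these components have finitely generated homotopy groups, by induction along a principal tower $(V_j)$ for $V$. If $V_j\to V_{j-1}$ has fiber $K(\pi,i)$, then a non-empty fiber of $[X,V_j]\to[X,V_{j-1}]$, say over $f$, is a torsor under
\begin{equation}\label{eq:torsor}
M=\operatorname{coker}\big(\pi_1(\map(X,V_{j-1}),f)\to H^i(X;\pi)\big).
\end{equation}
Its rational counterpart is a torsor under $M\otimes\QQ$. Since $M$ has finite torsion, the first claim follows by induction.
\end{proof}

\subsection{Invariant twisting functions}
The following lemma is the reason why no formality assumption on $BG$ is needed.

\begin{lemma}\label{lem:fixed}
Let a linear algebraic group $J$ act algebraically on a pro-nilpotent dg Lie algebra $\ml$, and let $\tau\in\MC(\ml)$. Let $S$ be the Zariski closure of the stabilizer in $J(\QQ)$ of the gauge class of $\tau$. Then $S(\QQ)$ equals this stabilizer, and every reductive subgroup $R\subseteq S$ fixes an element of the gauge class.
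\end{lemma}

We call $S$ the \emph{algebraic stabilizer} of the class.

\begin{proof}
Let $U_r$ be the unipotent group $\exp\ml^{(r)}_0$, and let $\Theta_r\subseteq U_r\rtimes J$ be the stabilizer of the image $\tau^{(r)}$ of $\tau$. The images of $\Theta_s\to\Theta_r$ for $s\geq r$ form a descending chain of algebraic subgroups. Let $\Theta_r'$ be its stable value. The maps $\Theta'_{r+1}\to\Theta'_r$ are surjective with unipotent kernel, so every element of $\Theta_0'(\QQ)$ lifts to an element of $\exp(\ml_0)\rtimes J(\QQ)$ fixing $\tau$. Conversely, an element of $J(\QQ)$ with such a lift lies in $\Theta_0'$. This proves the first claim and shows that $S\subseteq\Theta_0'$.

The inclusion of $R$ lifts to compatible homomorphisms $\sigma_r\colon R\to\Theta_r'$. Suppose that $\sigma_r$ is the standard inclusion in $U_r\rtimes J$, as it is for $r=0$. Then $\sigma_{r+1}$ and the standard inclusion are two splittings of $\ker(U_{r+1}\to U_r)\rtimes R$. They are conjugate by a rational point of the kernel. Lift this point to $\exp(\ml_0)$, apply it to $\tau$, and conjugate all the $\sigma_s$ by it. This makes $\sigma_{r+1}$ standard and changes nothing at stage $r$. The product of these gauge transformations converges, and it carries $\tau$ to an element fixed by $R$.
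\end{proof}

\subsection{Twisted semi-direct products and homotopy orbits}\label{sec:tsdp}
Put $X_\QQ=|L|$ and $D=\Der L\ltimes_{\ad}sL$, and let $\QC L$ be the Chevalley--Eilenberg coalgebra. There is a morphism $\chi\colon D\to\Coder\QC L$, under which derivations act in the natural way and $sL$ acts by multiplication, up to sign \cite[\S3.5]{B}. The simplicial set $\MC_\bullet(L)$ consists of the group-like cycles of $\QC L\otimes\Omega_\bullet$ \cite[\S3.3]{B}. Let
$$\ml=\Hom(\QC L,\Pi)=\lim_r\Hom\big((\QC L)_{\leq r},\Pi^{(r)}\big)$$
be the convolution dg Lie algebra. It is pro-nilpotent, $\Aut L\times R_G$ acts on it algebraically, and its Maurer--Cartan elements are the twisting functions. We need the following known results.
\begin{enumerate}
\item[(F1)] The group $\Aut L$ is linear algebraic with Lie algebra $Z_0(D)$. The subgroup $U_h=\exp(\partial D_1)$ is normal and unipotent, and $(\Aut L/U_h)(\QQ)\cong\pi_0\aut(X_\QQ)$. The map from $\pi_0\aut(X)$ to this group has finite kernel and arithmetic image. This is the Sullivan--Wilkerson theorem \cite{Sullivan,Wilkerson}, in the form used in \cite{BZ}.
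\item[(F2)] The action through $\chi$ defines a weak equivalence $\exp_\bullet(D\langle1\rangle)\to\aut_\circ(X_\QQ)$; see \cite[Chapitre VII]{Tanre} and \cite[\S3.5]{B}.
\item[(F3)] Evaluation of twisting functions on group-like cycles,
$$\mathrm{ev}\colon\MC_\bullet(\ml)\times\MC_\bullet(L)\to\MC_\bullet(\Pi),$$
is adjoint to a weak equivalence $\MC_\bullet(\ml)\to\map(X_\QQ,|\Pi|)$. This is \cite[Theorem 3.16]{B} for each $\Pi^{(r)}$, and both sides are limits of towers of fibrations.
\end{enumerate}

By (F3) and Lemma \ref{lem:gauge}, $[X,|\Pi|]$ is the set of gauge classes of twisting functions. Lemma \ref{lem:fixed} now provides the group $S=U\rtimes R$ and the $R$-invariant $\tau$ of Theorem \ref{thm:main}. By (F1), $U_h$ is a normal unipotent subgroup of $S$, so $\partial D_1\subseteq\ul$. Hence
$$\dl=\ul\oplus D_{\geq1}\subseteq D\times\Lie R_G$$
is an $R$-invariant dg Lie subalgebra. It has finite type, and $\ul$ acts nilpotently in each degree because $U$ is unipotent.

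An element $(\theta,\rho)\in\dl$ acts on $f\in\ml$ by $\rho\circ f-(-1)^{|\theta||f|}f\circ\chi(\theta)$. The twisted semi-direct product in \eqref{eq:g} is $(\ml\rtimes\dl)^\tau$. Its differential is that of $\Hom^\tau(\QC L,\Pi)=\ml^\tau$ and of $\dl$, plus the term
$$\tau_*(\theta,\rho)=\tau\circ\chi(\theta)-\rho\circ\tau.$$
Thus $\gl=(\ml\rtimes\dl)^\tau\langle0\rangle$, and $R$ acts on $\gl$ because it fixes $\tau$.

If $\Pi$ is finite-dimensional, then $\gl$ has finite type and $\gl_0$ acts nilpotently in each degree. To see this, filter $\ml$ by the lower central series of $\Pi$: on the quotients, $\ml_0$ acts trivially and $\ul$ acts nilpotently. Passing to the limit over $\Pi^{(r)}$ shows that $\gl$ is always pro-nilpotent, with an algebraic action of $R$. Its homology has finite type by (F3), since $X$ is finite.

Put $Z_\QQ=|\Pi|_{hR_G(\QQ)}$, and let $Y_\QQ$ be the space \eqref{eq:moduli} for the map $X_\QQ\to Z_\QQ$ induced by $\nu$.

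\begin{proposition}\label{prop:rational}
There are weak equivalences
$$Y_\QQ\simeq\big(\MC_\bullet(\ml)_\tau\big)_{h(\exp_\bullet(\dl)\rtimes R(\QQ))}\simeq|\gl|_{hR(\QQ)},$$
the second of which is over $BR(\QQ)$. The projection $\gl\to\dl$ is surjective.
\end{proposition}

\begin{proof}
Write $K=\exp_\bullet(\dl)\rtimes R(\QQ)$. This group acts on $\QC L\otimes\Omega_\bullet$ by $\Omega_\bullet$-linear dg coalgebra automorphisms. Here the exponential series are finite, since $\ul$ acts nilpotently in each degree and the other terms raise the degree of forms. The group $K$ also acts on $\Pi$, through the discrete group $R_G(\QQ)$, because closed $0$-forms are constant. It acts on $\ml\otimes\Omega_\bullet$ by conjugation, so $\mathrm{ev}$ is equivariant.

We have $\pi_0K=S(\QQ)/U_h(\QQ)$, and $\exp_\bullet(D\langle1\rangle)\to K$ is an isomorphism on higher homotopy groups. By (F1), (F2) and Lemma \ref{lem:fixed}, the homomorphism $K\to\aut(X_\QQ)\times R_G(\QQ)$ is a weak equivalence onto the components that preserve the class of $\tau$. The first equivalence now follows from (F3) and \eqref{eq:cover}.

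By Lemma \ref{lem:gauge}, the inclusion $K\subseteq\GG_\bullet(\ml)\rtimes K$ is a weak equivalence, and the larger group acts transitively on $\MC_\bullet(\ml)_\tau$. The homotopy orbit space is therefore the classifying space of the stabilizer of $\tau$ in the larger group. Now
$$\GG_\bullet(\ml)\rtimes\exp_\bullet(\dl)=\exp\big((\ml\otimes\Omega_\bullet)_0\rtimes Z_0(\dl\otimes\Omega_\bullet)\big).$$
This group acts by the formula \eqref{eq:gauge}, read in $(\ml\rtimes\dl)\otimes\Omega_\bullet$, since the formula reduces to $e^{\ad x}\omega$ when $dx=0$. So $e^x$ fixes $\tau$ if and only if $dx+[\tau,x]=0$, that is, if and only if $e^x\in\exp_\bullet(\gl)$. As $R$ fixes $\tau$, the whole stabilizer is $\exp_\bullet(\gl)\rtimes R(\QQ)$. Apply \eqref{eq:deloop}.

Finally, $U(\QQ)$ preserves the gauge class of $\tau$, so $\exp(\gl_0)\to U(\QQ)$ is onto. Hence $\gl\to\dl$ is onto in degree zero, and it clearly is in positive degrees.
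\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fiberwise rationalization and the map $Z\to Z_\QQ$ define a map $Y\to Y_\QQ\simeq|\gl|_{hR(\QQ)}$. It remains to verify (i) and (ii).

Let $Z_u\to Z$ be the covering, with group $\Gamma_G\subseteq R_G(\QQ)$, that belongs to the model of $Z$, and let $\nu'\colon X\to Z_u$ be the chosen lift. By \eqref{eq:cover}, the image of $\pi_1(Y)$ in $\pi_0\aut(X)\times\Gamma_G$ is the stabilizer $\Sigma$ of $[\nu']\in[X,Z_u]$. Let $\Sigma'\supseteq\Sigma$ be the stabilizer of the image of $[\nu']$ in $[X,|\Pi|]$. It is the preimage of $(S/U_h)(\QQ)$, so by (F1) it maps to this group with finite kernel and arithmetic image. By Lemma \ref{lem:lattice}(2), the $\Sigma'$-orbit of $[\nu']$ is finite. Hence $\Sigma\to(S/U_h)(\QQ)$ also has finite kernel and arithmetic image.

It follows that the image $\Gamma$ of $\Sigma$ in $R(\QQ)$ is arithmetic, which is (i). It also follows that $\Sigma_u=\ker(\Sigma\to\Gamma)$ maps with finite kernel onto a lattice in $U/U_h$. Let $B_u$ be the covering of $B\aut(X)\times B\Gamma_G$ with fundamental group $\Sigma_u$. We have a map of fibrations
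\begin{equation}\label{eq:ladder}
\begin{array}{ccccc}
\map(X,Z_u)_{\nu'}&\longrightarrow&Y_u&\longrightarrow&B_u\\
\downarrow&&\downarrow&&\downarrow\\
\MC_\bullet(\ml)_\tau&\longrightarrow&|\gl|&\longrightarrow&B\exp_\bullet(\dl).
\end{array}
\end{equation}
The left map is a lattice map by Lemma \ref{lem:lattice}(2). So is the right map: we have just treated $\pi_1$, and for the higher groups we apply the same lemma to $X\to X_\QQ$. Hence the middle map is a lattice map, which is (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coh}]
We argue as in \cite{BZ}. By Lemma \ref{lem:lattice}(1), $H^*(Y;\QQ)$ is the hypercohomology algebra of $\Gamma$ with coefficients in $C^*(\gl)$. Algebraic representations of $R$ are semisimple, so there is an equivariant choice of representing cocycles $i\colon H^*_{CE}(\gl)\to C^*(\gl)$. The maps $a\otimes b\mapsto i(a)i(b)$ and $a\otimes b\mapsto i(ab)$ agree on cohomology, so by semisimplicity they are equivariantly homotopic. Thus $i$ induces an isomorphism of algebras on hypercohomology.
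\end{proof}

\begin{remark}\label{rem:recover}
Let $Z$ be nilpotent and $R_G=1$. Then $B\aut_\circ(p)$ is the pullback of $Y_u$ to the universal cover of $B_u$. By \eqref{eq:ladder} it is modeled by the preimage of $D\langle1\rangle$ in $\gl$. This is $\Hom^\tau(\QC L,\Pi)\langle0\rangle\rtimes_{\tau_*}D\langle1\rangle$, the model of \cite{B}.

In \cite{B}, the nilpotent space $Z$ need only have finite $\QQ$-type. In that generality $\Gamma$ is still arithmetic. Indeed, $\Sigma'$ is finitely generated. Suppose inductively that a subgroup $\Sigma''$ of finite index fixes the class of $\nu$ in one stage of a principal tower for $Z$. It acts affinely on the torsor under the next group \eqref{eq:torsor}, and it moves the class of $\nu$ by torsion elements. Now $H^i(X;\pi)$ is a union of $\Sigma''$-submodules that are finitely generated over $\ZZ$. So the displacements by the generators of $\Sigma''$ generate a finite submodule, and the orbit is finite. Hence $\Sigma$ has finite index in $\Sigma'$. In \eqref{eq:ladder}, the right map is then a lattice map, the left map is a rationalization, and the lower fibration is nilpotent. So the middle map is a rational homology equivalence, and Corollary \ref{cor:coh} holds here too.
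\end{remark}

\subsection{Models for the structure group}\label{sec:groups}
In case (a), choose a finite regular nilpotent cover $Z_u\to Z$ and let $R_G$ be its deck group. By averaging, $Z_u$ has an equivariant minimal Sullivan model $\Lambda$. Let $\Pi$ be the dual of the Lie coalgebra bar construction on $\Lambda$. It is connected and pro-nilpotent, and the counit $C^*(\Pi)\to\Lambda$ is an equivariant quasi-isomorphism. By adjunction we get an equivariant rationalization $Z_u\to|\Pi|$, so $(R_G,\Pi)$ is an arithmetic model.

In case (b), apply Theorem \ref{thm:main} to the base $F$ and the trivial structure group. This gives the arithmetic model of \cite{BZ} for $Z=B\aut(F)$. Here $\Pi$ is the algebra $\dl$ formed from the minimal Quillen model $L_F$ of $F$, and $Z_\QQ\simeq B\aut(F_\QQ)$. By the proof of Proposition \ref{prop:rational}, the universal $F_\QQ$-fibration is obtained by taking homotopy $R_G(\QQ)$-orbits of the bundle
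\begin{equation}\label{eq:universal}
\GG_\bullet(\Pi)\times_{\exp_\bullet(\Pi)}\MC_\bullet(L_F)\to\MC_\bullet(\Pi).
\end{equation}
These are the models meant in Theorem \ref{thm:integral}.

\section{Integral models}
We will show that the algebraic action of $R$ on the rationalized universal family over $Y_u$ lifts, after truncation, to an action of a congruence subgroup on the family itself. The universal property of $Y$ then identifies this action with the action by deck transformations. In this section, diagrams, limits and colimits of spaces and complexes are understood in the $\infty$-categorical sense.

\subsection{Functors on binomial rings}
A torsion-free commutative ring is \emph{binomial} if it is closed under the operations $\binom{x}{k}$. The ring $\ZZ$ is initial, $\QQ$-algebras are binomial, and the coproduct is the tensor product. By a \emph{functor} we mean a functor from countable binomial rings to spaces. Write $\Spec A$ for the functor corepresented by $A$. For an abelian group $M$, write $\underline K(M,k)$ for $A\mapsto K(M\otimes A,k)$. The description of nilpotent spaces by such functors is due, in various forms, to Wilkerson \cite{Wilkerson}, Ekedahl \cite{Ekedahl}, To\"en \cite{Toen} and Horel \cite{Horel}. We include a proof of the version we need.

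Let $C^*(-;M)$ be the assignment from functors to complexes that takes colimits to limits and $\Spec A$ to $M\otimes A$. Its cohomology is represented by the $\underline K(M,k)$, and on constant functors it gives ordinary cochains. Checking on corepresentable functors, we find
\begin{equation}\label{eq:base}
C^*(\cF\times\Spec A;M)\simeq C^*(\cF;M\otimes A).
\end{equation}
Call $\cF$ \emph{good} if the map to $\cF$ from the constant functor $\cF(\ZZ)$ induces an equivalence on $C^*(-;M)$ for all $M$. Call $\cF$ \emph{unipotent} if it is obtained from a point by finitely many principal fibrations with fibers $\underline K(\pi,k)$, where the groups $\pi$ are finitely generated and the degrees $k\geq1$ are non-decreasing.

\begin{lemma}\label{lem:good}
Good functors are closed under colimits and finite products. Unipotent functors are good.
\end{lemma}

\begin{proof}
Maps that induce equivalences on all $C^*(-;M)$ are closed under colimits. By \eqref{eq:base} they are closed under products with $\Spec A$, hence with any functor. This gives the first claim.

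The cochains of $\underline K(\ZZ,1)$ are $M$ tensored with the cobar complex of the coalgebra $\bigoplus_k\ZZ\binom xk$ of integer-valued polynomials. By Vandermonde's identity, this is the tensor coalgebra on one generator. The cohomology is thus $M$ in degrees $0$ and $1$, carried by $1$ and $x$, and it maps isomorphically to $H^*(S^1;M)$. So $\underline K(\ZZ,1)$ is good. Bar constructions give $\underline K(\ZZ,k)$. The homotopy orbits of this group acting on itself through multiplication by $m$ give $\underline K(\ZZ/m,k)$, and products give all $\underline K(\pi,k)$.

Now let $\cF$ be the fiber of a map $\cB\to\underline K(\pi,k+1)$, with $\cB$ good. It is the colimit of its pullbacks along all maps $\Spec A\to\cB$. Each pullback is equivalent to $\underline K(\pi,k)\times\Spec A$, by a trivialization that is unique up to homotopy since $K(\pi\otimes A,k+1)$ is simply connected. By \eqref{eq:base} and flatness of $A$, its cohomology is $H^*(K(\pi,k);M)\otimes A$. We obtain a first quadrant spectral sequence
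$$H^i\big(\cB;H^j(K(\pi,k);M)\big)\Longrightarrow H^{i+j}(\cF;M).$$
It maps to the Serre spectral sequence of $\cF(\ZZ)\to\cB(\ZZ)$, isomorphically on $E_2$. So $\cF$ is good.
\end{proof}

Suppose that $\cF$ is good and that $\cW$ is built by finitely many principal fibrations with fibers $\underline K(M,k)$, for arbitrary $M$. Induction and \eqref{eq:base} give
\begin{equation}\label{eq:maps}
\map(\cF\times\Spec A,\cW)\simeq\map(\cF(\ZZ),\cW(A)).
\end{equation}
In particular, evaluation at $\ZZ$ is fully faithful on unipotent functors. Extending $k$-invariants one at a time shows that its image consists of all truncated connected nilpotent spaces of finite type. We write $V\mapsto\uV$ for the inverse, and apply it also to diagrams. Induction along the tower shows that $V\to\uV(\QQ)$ is a rationalization.

Call a pointed functor $\cW$ with connected values \emph{rational} if $\cW(A)\simeq\cW(A\otimes\QQ)$ and its homotopy groups, as functors on $\QQ$-algebras, are unipotent algebraic groups. An objectwise extension of unipotent algebraic groups is again one, since by the Yoneda lemma it splits as a functor to sets. Hence the total space of a fibration with rational base and simply connected rational fiber is rational. Likewise, $A\mapsto\uV(A\otimes\QQ)$ is rational.

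\begin{lemma}\label{lem:generic}
Let $V$ be a diagram of truncated connected nilpotent spaces of finite type, let $\cW$ be a diagram of truncated rational functors, and let $V\to\cW(\QQ)$ be an objectwise rationalization. Then it extends to a map $\uV\to\cW$ that is an equivalence on $\QQ$-algebras.
\end{lemma}

\begin{proof}
The fundamental group of a rational functor acts algebraically, hence nilpotently, on its homotopy groups. So its Postnikov tower has a principal refinement with fibers $\underline K(M,k)$ for $\QQ$-vector spaces $M$. The extension exists by \eqref{eq:maps}, as $\cW(\ZZ)\simeq\cW(\QQ)$. It is an equivalence at $\QQ$, where both sides are rationalizations of $V$. A homomorphism of unipotent groups that is bijective on rational points is an isomorphism, and the claim follows.
\end{proof}

\subsection{Lifting algebraic actions}
Let $x$ be the generic matrix of $R\subseteq GL_r$. Let $A_N$ be the smallest binomial subring of $\cO(R)$ that contains the entries of $(x-1)/N$ and $(x^{-1}-1)/N$. Then $R_N=\Spec A_N$ is the group functor
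$$R_N(A)=\{g\in R(A\otimes\QQ):\ g,g^{-1}\in1+N\,\mathrm{Mat}_r(A)\}.$$
It agrees with $R$ on $\QQ$-algebras, and $R_N(\ZZ)=\Gamma(N)$. We let $N$ run through the factorials. The augmentation ideal $\mathfrak a\subset\cO(R)$ is spanned over $\QQ$ by the non-constant monomials in the above entries, so $\bigcup_NA_N=\ZZ\oplus\mathfrak a$. Taking tensor powers gives
\begin{equation}\label{eq:union}
\bigcup_NA_N^{\otimes k}=\ZZ\times_\QQ\cO(R^k),
\end{equation}
where $\cO(R^k)\to\QQ$ is evaluation at the identity. This suggests patching in the sense of Milnor.

\begin{definition}
A functor $\cF$ is \emph{admissible} if its values are $k$-truncated for a fixed $k$, it takes unions of increasing sequences of rings to colimits, and
$$\cF(\ZZ\times_\QQ B)\simeq\cF(\ZZ)\times_{\cF(\QQ)}\cF(B)$$
for every augmented $\QQ$-algebra $B$.
\end{definition}

The sequence $0\to\ZZ\times_\QQ B\to\ZZ\oplus B\to\QQ\to0$ is an exact sequence of flat abelian groups. Hence $A\mapsto\Omega^\infty(C\otimes A)$ is admissible for every bounded complex $C$, and in particular $\underline K(M,k)$ is. Admissible functors are closed under finite limits, so unipotent functors are admissible. They are also closed under uniformly truncated limits indexed by a simplicial set with finite skeleta, since such a limit is computed on a skeleton. Finally, they are closed under homotopy orbits by a finite group and under taking units of a monoid, as both operations preserve pullbacks and sequential colimits.

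\begin{proposition}\label{prop:lift}
Let $\cA$ be an admissible group functor and $\cA_\QQ$ its restriction to $\QQ$-algebras. Restriction is an equivalence of spaces of homomorphisms
$$\colim_N\Hom(R_N,\cA)\xrightarrow{\ \sim\ }\Hom(R,\cA_\QQ).$$
\end{proposition}

\begin{proof}
The functor $B\cA$ is admissible: the pullback in the definition has the correct loop space, and it is connected because $\cA(B)\to\cA(\QQ)$ has a section. We have $\map(BR_N,B\cA)=\operatorname{Tot}B\cA(A_N^{\otimes\bullet})$. Totalization of uniformly truncated spaces commutes with sequential colimits, so \eqref{eq:union} yields
$$\colim_N\map(BR_N,B\cA)\simeq B\cA(\ZZ)\times_{B\cA(\QQ)}\map(BR,B\cA_\QQ).$$
Take fibers over the base point of $B\cA(\ZZ)$.
\end{proof}

The existence part of this proposition will produce the integral model. The uniqueness part gives the splitting of the cochains.

\begin{proposition}\label{prop:split}
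Let $R$ be reductive, and let $R_N$ act on a good functor $\cN$ such that $\cN(\ZZ)$ has finitely generated homology groups. For every $n$ there is a multiple $N'$ of $N$ such that $C=t^{\leq n}C^*(\cN(\ZZ);\ZZ)$ is isomorphic to its cohomology in the derived category of $\Gamma(N')$-modules.
\end{proposition}

\begin{proof}
The complex $C$ is perfect. Let $\cA(A)$ be the space of $A$-linear self-equivalences of $C\otimes A$. It consists of the units in $\Omega^\infty(C^\vee\otimes C\otimes A)$, so $\cA$ is admissible. The group $R_N(A)$ acts on $\cN\times\Spec A$ over $\Spec A$. It therefore acts $A$-linearly on
$$C^*(\cN\times\Spec A;\ZZ)\simeq C^*(\cN(\ZZ);A)\simeq C^*(\cN(\ZZ);\ZZ)\otimes A,$$
naturally in $A$. As $A$ is flat, truncation gives a homomorphism $\alpha\colon R_N\to\cA$.

Put $H^q=H^q(C)$ and $\cH(A)=\prod_q\Aut_A(H^q\otimes A)$. Passing to cohomology defines $h\colon\cA\to\cH$. Choose a non-equivariant equivalence $C\simeq\bigoplus_qH^q[-q]$ that is the identity on cohomology. It defines a section $s$ of $h$.

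On $\QQ$-algebras, $h$ is an isomorphism on $\pi_0$, and for $i\geq1$ the group $\pi_i\cA_\QQ$ is the algebraic representation $\bigoplus_q\Hom(H^q,H^{q-i})\otimes\QQ$. The obstructions to a pointed homotopy between the two maps $BR\to B\cA_\QQ$ given by $\alpha$ and $sh\alpha$ thus lie in the algebraic group cohomology $H^{i+1}(R;\pi_i\cA_\QQ)$, $i\geq1$. These groups vanish since $R$ is reductive. By Proposition \ref{prop:lift}, $\alpha$ and $sh\alpha$ become homotopic on some $R_{N'}$. Evaluate at $\ZZ$.
\end{proof}

\subsection{The universal family}
From now on we are in case (a) or (b). In case (a) we may assume that $Z$ is nilpotent and $R_G=1$. Indeed, $U$ maps trivially to the finite group $R_G$. Replacing $Z$ by $Z_u$ therefore leaves $Y_u$ and $\gl$ unchanged, and replaces $R$ by the open subgroup $R'=\ker(R\to R_G)$. Moreover $\Gamma(N)\subseteq R'(\QQ)$ as soon as $A_N$ contains one half of the characteristic function of $R\setminus R'$.

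Let $W$ be the restriction of the universal family to $Y_u$, viewed as a diagram of spaces with three vertices:
$$W=(Y_u\leftarrow T\to Z)\ \text{ in case (a)},\qquad W=(Y_u\leftarrow T\leftarrow T')\ \text{ in case (b)}.$$

We now turn the simplicial sets of \S\ref{sec:tsdp} into functors of $A$, by replacing $\Omega_\bullet$ with $\Omega_\bullet\otimes A$ everywhere. Lemma \ref{lem:gauge} remains valid, with the same proof. The group $\exp_\bullet(\dl)$ still preserves the component $\MC_\bullet(\ml)_\tau$, because $\gl_0\to\ul$ is onto. Define functors
$$\cY=\big(\MC_\bullet(\ml)_\tau\big)_{h\exp_\bullet(\dl)},\qquad \cT=\big(\MC_\bullet(\ml)_\tau\times\MC_\bullet(L)\big)_{h\exp_\bullet(\dl)}.$$
In case (a), $\mathrm{ev}$ defines a map from $\cT$ to $\cZ=\MC_\bullet(\Pi)$. In case (b), pull back \eqref{eq:universal} along $\mathrm{ev}$ and take homotopy $\exp_\bullet(\dl)$-orbits to get $\cT'\to\cT$. In both cases we obtain a diagram $\cW$ of functors, of the same shape as $W$. The group $R(A\otimes\QQ)$ acts naturally on $\cW(A)$. It fixes the base point $\tau$ of $\cY$, and in case (a) it acts trivially on $\cZ$.

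The stabilizer computation in Proposition \ref{prop:rational} gives a natural equivariant equivalence $\cY(A)\simeq|\gl\otimes A|$. The homotopy groups of this space are given by $H_*(\gl)\otimes A$, so $\cY$ is rational. The same holds for $\cZ$, $\MC_\bullet(L)$ and $\MC_\bullet(L_F)$, and hence for $\cT$ and $\cT'$.

By construction, the homotopy $R(\QQ)$-orbits of $\cW(\QQ)$ form the universal family over $Y_\QQ$. (In case (a), here and below, we take orbits over the vertex with trivial action and leave that vertex unchanged.) Fiberwise rationalization thus gives a map of diagrams $W\to\cW(\QQ)$. It is a lattice map on $Y_u$ by Theorem \ref{thm:main}, and hence at every vertex.

\subsection{Proof of the integral result}

\begin{theorem}\label{thm:model}
For every $n\geq1$ there are integers $m>n$ and $N$, a finite group $\Phi$, and a good pointed functor $\cN$ with a pointed action of $R_N$, such that:
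\begin{enumerate}
\item $\cN(\ZZ)\simeq P_mY_u$;
\item on $\QQ$-algebras, $\cN(A)\simeq P_m|\gl\otimes A|\times B\Phi$, with $R$ acting through $\gl$;
\item $\Gamma(N)\subseteq\Gamma$, and there is an equivalence over $B\Gamma(N)$
$$P_n\big(\cN(\ZZ)_{hR_N(\ZZ)}\big)\simeq P_nY_{\Gamma(N)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:postnikov}, choose $k\geq n$ such that $Y\to Y^{(k)}$ and $Y_\QQ\to Y_\QQ^{(k)}$ induce equivalences on $P_n$. Put $m=k+1$.

The spaces $Y_u$, $T$ and $T'$ have the same fundamental group. By Lemma \ref{lem:lattice}(1), this group has a finite quotient $\Phi$ such that the corresponding covers of their $m$th Postnikov sections are nilpotent of finite type. These covers, together with $P_mZ$ with the trivial action in case (a), form a diagram $V$ of $\Phi$-spaces. We regard $V$ as a diagram of spaces indexed by a category $I$ with finitely many morphisms. The map $V\to P_m\cW(\QQ)$ is an objectwise rationalization, where $\Phi$ acts trivially on the target. By Lemma \ref{lem:generic}, $\uV\simeq P_m\cW$ on $\QQ$-algebras, as $I$-diagrams.

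Let $\cN$ be the homotopy $\Phi$-orbits of the first vertex of $\uV$, pointed by a point of $Y_u$. It is good and admissible, it satisfies (1), and on $\QQ$-algebras it is $P_m\cY\times B\Phi$. A choice of path identifies the image of its base point in $P_m\cY$ with $\tau$.

Consider the internal endomorphism monoid of $\uV$. By \eqref{eq:maps}, its value at $A$ is the space of maps of $I$-diagrams $V\to\uV(A)$. This is a limit of the spaces $\map(V_i,\uV_j(A))$ over the twisted arrow category of $I$. The nerve of that category has finite skeleta, and so do suitable models of the $V_i$. So this monoid is admissible, and so is its group of units. Let $\cA$ be the group functor of automorphisms of $\uV$ equipped with a trivialization on the base point of $\cN$ and, in case (a), on the $\Phi$-object $\underline{P_mZ}$. It is a finite limit of admissible functors, hence admissible.

The action of $R$ on $\cW$ defines a homomorphism $R\to\cA_\QQ$. By Proposition \ref{prop:lift} it extends to $R_N\to\cA$ for some $N$. This is the required action, and (2) holds.

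It remains to prove (3). Evaluate on $\ZZ\to\QQ$ and take homotopy $\Phi$-orbits. We get an action of $\Gamma(N)$ on $P_mW$, trivial on $P_mZ$ in case (a), for which $P_mW\to P_m\cW(\QQ)$ is equivariant. Its homotopy orbits form a family over
$$Q=(P_mY_u)_{h\Gamma(N)}.$$
By the five lemma, the fibers of $P_mT$ and $P_mT'$ over $P_mY_u$ have the $k$-types of $X$ and $E$. Applying $P_k$ fiberwise therefore gives a classifying map $c\colon Q\to Y^{(k)}$, whose restriction to $Y_u$ is the canonical map $Y_u\to Y\to Y^{(k)}$.

By equivariance, the fiberwise rationalization of this family is pulled back along a map
$$Q\to(P_m\cY(\QQ))_{hR(\QQ)}\simeq P_mY_\QQ$$
that covers $B\Gamma(N)\to BR(\QQ)$. Hence the composite
$$\pi_1(Q)\xrightarrow{c_*}\pi_1(Y^{(k)})=\pi_1(Y)\to\pi_1(Y_\QQ)\to R(\QQ)$$
is the projection to $\Gamma(N)$ followed by the inclusion. In particular $\Gamma(N)\subseteq\Gamma$, and $P_nc$ lifts to a map $P_nQ\to P_nY_{\Gamma(N)}$ over $B\Gamma(N)$. On fibers this is the identity of $P_nY_u$, so it is an equivalence.
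\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
We may increase $n$, so assume $n>\dim R$. Take $\cN$ and $N$ from Theorem \ref{thm:model}. Its conclusions persist when $N$ is replaced by a multiple. By part (3), $t^{\leq n}C^*(Y_u;\ZZ)$ and $t^{\leq n}C^*(\cN(\ZZ);\ZZ)$ are isomorphic in the derived category of $\Gamma(N)$-modules. Proposition \ref{prop:split} gives the splitting in (1). The formula follows because, for $k\leq n$, the group $H^k(Y_\Delta;\ZZ)$ is the hypercohomology of $\Delta$ with coefficients in this truncated complex.

The action on $\cN(\ZZ)$ is pointed, so $P_nY_{\Gamma(N)}\to B\Gamma(N)$ has a section. We may assume $N\geq3$. Then $\Gamma(N)$ is torsion-free, and it acts freely and properly on the contractible quotient of $R(\mathbb R)$ by a maximal compact subgroup. So $B\Gamma(N)$ has the homotopy type of a complex of dimension less than $n$, and the section lifts to $Y_{\Gamma(N)}$.
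\end{proof}

\section{Examples and applications}\label{sec:examples}
Let $G$ be a compact connected Lie group. We may take $R_G=1$ and $\Pi=\pi_*(G)\otimes\QQ$, abelian with zero differential. The characteristic classes of $p$ define an element $\rho\in H^*(X;\QQ)\otimes\Pi$ of degree $-1$, and $S$ is its algebraic stabilizer in $\Aut L$. As in \cite[\S4]{B}, we may take $\tau$ to be the composite of $\rho$ with the quasi-isomorphism $\QC L\to\QQ\oplus sL/[L,L]=H_*(X;\QQ)$. The kernel of that map is stable under $D$ and $\Aut L$, and $\tau_*$ vanishes on $\ul$. Hence $\gl$ is equivariantly quasi-isomorphic to
$$\big(H^*(X;\QQ)\otimes\pi_*(G)\big)\langle0\rangle\rtimes_{\rho_*}\big(\ul\oplus(\Der L\ltimes_{\ad}sL)_{\geq1}\big).$$
For $G=U(n)$ this extends \cite[Theorem 1.2]{B} to all self-equivalences of a complex vector bundle.

In case (b), the structure group can contribute to $\ul$. Take the fibration $S^7\times S^3\to S^4$ given by the Hopf map, with fiber $S^3\times S^3$. Then $\Aut L=\mathbb G_m$ and $R_G=GL_2$, and the classifying map is a non-zero vector in $[S^4,|\Pi|]=\QQ^2$. So $S$ is isomorphic to a Borel subgroup of $GL_2$, and $\ul$ is a line in $\Lie R_G$.

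Corollary \ref{cor:coh} holds in all degrees at once, and one may ask whether a single subgroup of finite index does the same for Theorem \ref{thm:integral}(1). It does not.

\begin{proposition}
Let $X=S^2\vee S^2$ and $BG=K(\ZZ,5)$, and let $p$ be the trivial bundle. Then $\Gamma=GL_2(\ZZ)$, and there is no subgroup of finite index over which $t^{\leq n}C^*(Y_u;\ZZ)$ is isomorphic to its cohomology for all $n$.
\end{proposition}

\begin{proof}
Here $S=R=GL_2$ and $\map(X,Z)\simeq K\times Z$, where $K=K(\ZZ^2,3)$ is the space of based maps. Thus $\pi_1(Y)=\Gamma=GL_2(\ZZ)$. A subgroup of finite index contains $g=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ for some $a>0$. Choose an odd prime $\ell$ that does not divide $a$.

The constant maps give a section of $Y\to B\aut(X)$. So the fiberwise third Postnikov section of this fibration is pulled back from $K_{h\Gamma}\to B\Gamma$, for the linear action on $K$. This gives an equivariant map $Y_u\to K$, which is a homotopy retraction of $K\to\map(X,Z)\to Y_u$. The latter map commutes with $g$ up to homotopy, since $g$ is realized by a based self-equivalence of $X$. Hence $H^*(K;\Fl)$ is a $g$-equivariant direct summand of $H^*(Y_u;\Fl)$, as a complex with the Bockstein $\beta$ as differential.

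Put $V=H^3(K;\Fl)$. By Cartan's computation \cite{Cartan}, $H^*(K;\Fl)$ is the free graded commutative algebra on $V$, the spaces $V_i=P^{\ell^{i}}\cdots P^\ell P^1V$ for $i\geq0$, and the spaces $\beta V_i$, all of which are copies of $V$. The words of length $\ell$ in $V_0$ and $\beta V_0$ form a direct summand. It is the exact Koszul complex
$$0\to\Lambda^2V\otimes\Sym^{\ell-2}V\to V\otimes\Sym^{\ell-1}V\to\Sym^\ell V\to0.$$

Suppose that the truncated cochains split for some $n$ larger than the degrees occurring here. Then in these degrees there is a $g$-equivariant projection $e$ of $H^*(Y_u;\Fl)$ onto the reductions of integral classes. It satisfies $e\beta=\beta$ and $\beta e=0$. Composing with the inclusion of the Koszul complex and the projection onto it gives an equivariant endomorphism with the same two properties. By exactness, this endomorphism retracts the middle term onto the image of the left term.

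But $g$ acts with order $\ell$, and on $\Sym^{\ell-1}V$ it has a single Jordan block, of size $\ell$. So the middle term is a free $\Fl[\ZZ/\ell]$-module, and all its direct summands have dimension divisible by $\ell$. The left term has dimension $\ell-1$, a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm:integral} needs more than an arithmetic model for $BG$. By Deligne \cite{Deligne}, there is a central extension $G$ of $Sp_4(\ZZ)$ by $\ZZ/3$ in which every subgroup of finite index contains $\ZZ/3$. The space $BG$ has the arithmetic model $(Sp_4,0)$. If $X$ is a point, then $Y=BG$, and $Y_\Delta\to B\Delta$ has no section for any $\Delta$ of finite index.
\end{remark}

\end{document}
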